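\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\diffh}{\frac{d}{d\hbar}}

\begin{document}

\title{{\bf Hochschild cohomology and characteristic classes\\ for star-products on Poisson manifolds}}
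\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weinstein and Xu identified the $\hbar$-derivative of a star-product on a symplectic manifold with the derivative of its characteristic class. We extend their theorem to arbitrary star-products on arbitrary Poisson manifolds, without inverting $\hbar$. Over any symplectic realization, the derivative class is the derivative of a Fedosov class plus the derivative class of a ``commutant,'' which is trivial in the symplectic case. We prove that commutants are compatible with Kontsevich's quantization. It follows that every dual pair of Poisson submersions can be quantized. Under topological assumptions on the fibres, we obtain an exact criterion for the existence of a quantum Liouville operator, and a classification of star-products by a characteristic class with central coefficients.
\end{abstract}

\section{Introduction}

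A star-product algebra $\cA$ on a symplectic manifold $(M,\omega)$ is determined up to equivalence by its characteristic class $cl(\cA)\in[\omega]/\hbar+H^2(M)[[\hbar]]$ \cite{De,Fe,NT}. Weinstein and Xu \cite{WX} showed how to read this class, apart from its constant term, from Hochschild cohomology. Once $\hbar$ is inverted, the Hochschild cohomology of $\cA$ is the de Rham cohomology of $M$, and the cocycle $c(f,g)=\diffh(f*g)$ corresponds to $\diffh cl(\cA)$. Hence $\cA$ has a derivation $\hbar\diffh+X$ with $X$ an $\hbar$-linear local operator, a {\em quantum Liouville operator}, exactly when $cl(\cA)$ is constant. \v Cech versions of the formula are in \cite{De,Ne}, and the isomorphism was shown to be multiplicative in \cite{Do2}.

On a Poisson manifold, Kontsevich \cite{Ko} classified star-products by formal Poisson structures. Differentiating his formula matches $c$ with the derivative of the formal Poisson structure. This moves the question to Poisson cohomology, and no de Rham class appears. For symplectic $M$, the classes of Kontsevich and Fedosov were compared by Bursztyn, Dolgushev and Waldmann \cite{BDW}.

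Our aim is to extend the formula of Weinstein and Xu, de Rham class included, to all Poisson manifolds. Let $J:S\to M$ be a symplectic realization, and let $\cA$, $\cB$ be any star-products on $M$ and $S$. We define a commutant $Z$ of $\cA$ in $\cB$. It is a bundle of algebras with a possibly curved connection, and it exists whether or not $\cA$ maps to $\cB$. Write $\kappa$ for the class of $\hbar c$. The main theorem (Theorem \ref{thm:main}) states that
$$\Phi\big(J^*\kappa(\cA)\big)=\kappa(Z)+\hbar\diffh\, cl(\cB),$$
where $\Phi$ is an isomorphism of Hochschild cohomology groups over $\C[[\hbar]]$. For $S=M$ and $\cB=\cA$ the commutant is $\C[[\hbar]]$, and this is the theorem of \cite{WX}.

To use the formula one must know $Z$, and most of our work goes into finding it. We show that $Z$ is the Kontsevich quantization of the corresponding classical commutant. Consequently, star-products on the three spaces of a dual pair $M\leftarrow S\to M'$ form a quantum dual pair if and only if their Kontsevich and Fedosov classes form a formal one (Theorem \ref{thm:dual}). In particular every dual pair in the sense of \cite{We} whose legs are submersions can be quantized, with no topological assumption. This includes all Morita equivalences \cite{Xu1}. When $M'$ is a point, the theorem gives the comparison of \cite{BDW}.

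Quantum dual pairs were obtained for momentum maps by Xu \cite{Xu2}, and for formal symplectic groupoids by Karabegov \cite{Ka}. Formal Morita equivalences between deformations of the zero Poisson structure are treated in \cite{BOW}. Obstructions to quantizing a Poisson map through its graph are studied in \cite{Bo,CF}, and Morita invariance of Poisson cohomology in \cite{GL,Cr}. We have not found the general quantization theorem in the literature. Our families are essentially the tight families of \v Severa \cite{Se1,Se2}, and the idea of applying formality to them is taken from his work and from \cite{CFT,Do1}. The other ingredients are Weinstein's splitting theorem \cite{We}, with parameters, and the use of the fibrewise Euler field as in \cite{WX}.

The last section contains examples. They show that for Poisson manifolds a quantum Liouville operator may exist for a nonconstant class, and that the criterion of \cite{WX} becomes false if $\hbar$ is inverted.

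\section{Deformation quantization in families}

This section sets up a version of Fedosov's construction whose fibres may be degenerate. Functions and forms are complex valued, and differential operators have locally finite order. On a symplectic manifold, $\omega(X_f,X_g)=\{f,g\}$ with $X_f=\{f,\cdot\}$. Star-products are bidifferential, have unit $1$, and satisfy $f*g-g*f=\hbar\{f,g\}+O(\hbar^2)$.

We treat in parallel two kinds of {\em deformation} of a Poisson algebra. A {\em classical} one has the undeformed product and a formal Poisson bracket $\pi_\hbar=\pi+\hbar\pi_1+\cdots$. A {\em quantum} one has a star-product and the bracket $\{f,g\}=\hbar^{-1}(f*g-g*f)$. Homomorphisms and derivations respect both product and bracket. The opposite, denoted by a bar, reverses both.

For a vector bundle $V$ over a manifold $S$, let $\cO(V)$ be the bundle with fibres $\C[[y,\hbar]]$, where $y$ denotes linear coordinates on $V$. Fibrewise operations are $\hbar$-linear and {\em continuous}: locally on $S$, each Taylor coefficient of the result depends, smoothly over $S$, on finitely many Taylor coefficients of the arguments. Tensor products are completed, and $\fm=(y,\hbar)$.

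\begin{defi}
A {\em family} over $S$, classical or quantum, is a bundle $E=\cO(V)$ with a deformation of a fibrewise Poisson structure, a connection $D$ by derivations, and an $E$-valued $2$-form $F$, such that
$$D^2=\{F,\cdot\},\qquad DF=0.$$
It is {\em flat} if $F=0$. An {\em equivalence} $E_1\to E_2$ consists of a fibrewise isomorphism $\psi$ and an $E_2$-valued $1$-form $h$ such that
\begin{equation}\label{eq:equiv}
\psi D_1\psi^{-1}=D_2+\{h,\cdot\},\qquad \psi F_1=F_2+D_2h+\tfrac12\{h,h\}.
\end{equation}
\end{defi}

Setting $\hbar=0$ gives the {\em reduction} $E_0$ of a family, and likewise of an equivalence. We write $E_1\approx E_2$ if there is an equivalence re\-duc\-ing to the identity. By transport of structure, an equivalence between two reductions identifies the families lying over them. Families can be pulled back and tensored, and the opposite family has $2$-form $-F$.

For a section $f$ and $k\geq1$, the automorphism $u=\exp\{\hbar^kf,\cdot\}$ and the form $-\int_0^1u^tD(\hbar^kf)\,dt$ make up a self-equivalence, which we call {\em inner}. Following (\ref{eq:equiv}) by an inner equivalence of $E_2$ replaces $h$ by
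\begin{equation}\label{eq:inner}
h-\hbar^k(D_2f+\{h,f\})+O(\hbar^{k+1}).
\end{equation}

There are two basic examples. The infinite jets of a deformation $\cA$ of $C^\infty(M)$, with their canonical connection, form a flat family $\cJ(\cA)$ over $M$. Next, let $W$ be a symplectic vector bundle with a symplectic connection $\nabla$, and let $\Omega\in\Omega^2(S)[[\hbar]]$ be closed. Give $\cO(W)$ the constant bracket $\{x^a,x^b\}=\varpi^{ab}$ and, in the quantum case, the Moyal product. Then $\nabla^2=\{R,\cdot\}$ with $R$ quadratic in $x$, and we call
$$\sigma(W,\Omega)=(\cO(W),\nabla,R-\Omega)$$
a {\em linear family}. A {\em Darboux system} in a family $E$ is a bundle map $x:W^*\to\fm$ satisfying $\{x^a,x^b\}=\varpi^{ab}$.

\begin{lem}\label{lem:split}
Let $\sigma=\sigma(W,\Omega)$.
\begin{enumerate}
\item A Darboux system in $E$ gives an equivalence $(\psi,h):E\to\sigma\otimes Z$, where $Z=\{z:\{x^a,z\}=0\ \forall a\}$. The form $h$ may be changed by any $Z$-valued $1$-form, with a corresponding change of $D_Z$ and $F_Z$.
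\item A map $W^*\to\fm$ satisfying the relations modulo $\fm$ can be corrected by higher order terms to a Darboux system modulo $\hbar$. Every Darboux system modulo $\hbar$ lifts to $E$.
\item The map $Z\mapsto\sigma\otimes Z$ is a bijection from $\approx$-classes of families with reduction $Z_0$ to those with reduction $\sigma_0\otimes Z_0$.
\end{enumerate}
\end{lem}
\pf (i) Define commuting derivations $\partial_a$ by $\{x^a,\cdot\}=\varpi^{ab}\partial_b$. The powers of $\fm$ tend to zero: this is clear modulo $\hbar$, and continuity of the product carries it from $\hbar^r$ to $\hbar^{2r}$. So $\sum_k(-x^a)^k\partial_a^k/k!$ converges, and it projects onto $\ker\partial_a$. Taylor's formula, applied one variable at a time, now expands each element uniquely as a series in the $x^a$ with coefficients in $Z$. Thus $E=\cO(W)\otimes Z$. Lifting coordinates from $Z_0=E_0/(x)$ and symmetrizing their products identifies $Z$ with some $\cO(V')$.

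Put $\xi^a=Dx^a-\nabla x^a$. Then $\{\xi^a,x^b\}+\{x^a,\xi^b\}=0$, so $\xi^a=\{h,x^a\}$ by the formal Poincar\'e lemma in the variables $x$. Here and below we use the radial homotopy, which does not depend on a frame. The connection $D-\{h,\cdot\}$ agrees with $\nabla$ on $x$, so it is $\nabla+D_Z$. The $2$-form $F_2$ defined by (\ref{eq:equiv}) has the same brackets with $x$ as $R$, so it is $R-\Omega+F_Z$ with $F_Z$ valued in $Z$.

(ii) Let $\epsilon^{ab}$ be the leading term of $\{x^a,x^b\}-\varpi^{ab}$. We argue first modulo $\hbar$, by degree in $y$, and then by powers of $\hbar$. In the first stage, complete the linear parts of the $x^a$ by linear coordinates whose brackets with them vanish at the origin. In the second, use the decomposition of $E_0$ from (i). In either stage $\{x^a,\cdot\}$ acts on leading terms as $\partial^a=\varpi^{ab}\partial_b$, and the Jacobi identity says that $\epsilon$ is a closed $2$-form in $x$. Solve $\partial^af^b-\partial^bf^a=-\epsilon^{ab}$ and replace $x$ by $x+f$. This raises the order of the error, and the process converges.

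(iii) Surjectivity follows from (i) and (ii). If two Darboux systems differ by $\hbar^kg$, $k\geq 1$, then $g^a\equiv\{f,x^a\}$ modulo $\hbar$ for some $f$, again by the Poincar\'e lemma. Hence an equivalence $\sigma\otimes Z\approx\sigma\otimes Z'$ can be made to fix $x$ by a convergent sequence of inner equivalences. Then $\psi Z=Z'$ and $\{h,x^a\}=0$, so it restricts to $Z\approx Z'$. \qed

The next lemma restates the constructions of \cite{Fe,NT,EW}.

\begin{lem}\label{lem:fed}
Let $\cB$ be a deformation of a symplectic manifold $(S,\omega)$. There is an equivalence $\cJ(\cB)\to\sigma(TS,\Omega)$ whose reduction does not depend on $\cB$. If $\cB$ is classical, given by a formal symplectic form $\omega_\hbar$, one may take $\Omega=\omega_\hbar$. If $\cB$ is quantum, one may take any representative $\Omega=\omega+O(\hbar)$ of $\hbar\,cl(\cB)$.
\end{lem}
\pf Apply Lemma \ref{lem:split} with $W=TS$, making the choices modulo $\hbar$ once and for all. Then $Z=\C[[\hbar]]$, and (\ref{eq:equiv}) reads $\Omega=R+\nabla h+\frac12\{h,h\}$. We can arrange that $x$ and $h$ vanish at $y=0$. In the classical case, evaluation at $y=0$ gives $\Omega(u,v)=\{h(u),h(v)\}|_{y=0}=\omega_\hbar(u,v)$, since the Hamiltonian field of $h(u)$ is $-u$ at the origin. In the quantum case, $\nabla+\{h,\cdot\}$ is a Fedosov connection with algebra of flat sections $\cB$ and Weyl curvature $\Omega$, so $cl(\cB)=[\Omega]/\hbar$ by definition. Adding a scalar form to $h$ changes $\Omega$ by an arbitrary exact form. \qed

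We now apply formality to families. Let $m_0$ be the commutative product of $\C[[y]]$ and $C^k$ the bundle of normalized continuous $k$-cochains. We use the Gerstenhaber bracket for which $[m,f]=m(f,\cdot)-m(\cdot,f)$. By the Hochschild--Kostant--Rosenberg (HKR) theorem, the cohomology of $\delta_0=[m_0,\cdot]$ is the bundle $\fX^k$ of fibrewise $k$-vector fields. Put
\begin{align*}
\ft&=\bigoplus_{j,k}\hbar^{k-1}\Omega^j(S,\fX^k)[[\hbar]],\\
\fd&=\bigoplus_{j,k}\{u\in\hbar^{k-1}\Omega^j(S,C^k)[[\hbar]]:\ \delta_0u=O(\hbar^k)\}.
\end{align*}
These are Lie algebras graded by $j+k-1$. Taking the class of the coefficient of $\hbar^{k-1}$ defines the {\em symbol} $\fd\to\ft/\hbar\ft$.

In a local frame of $V$, write $D=d+\theta$. A quantum family with product $m$ is the same as a solution
\begin{equation}\label{eq:mc}
\mu=m+\theta-F/\hbar\qquad\mbox{of}\qquad d\mu+\tfrac12[\mu,\mu]=0,
\end{equation}
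with $\mu-m_0\in\fd^1$. A classical family is a solution in $\ft^1$, with $\frac\hbar2\{\cdot,\cdot\}$ in place of $m$. An equivalence acts as the gauge transformation $\psi$ followed by $\exp(-h/\hbar)$.

Kontsevich \cite{Ko} constructed a $GL$-equivariant $L_\infty$ morphism $(U_n)$ from polyvector fields to normalized polydifferential operators on $\C[[y]]$. The map $U_1$ is the HKR map, and for $n\geq2$, $U_n$ vanishes if one argument is a linear vector field. Each $U_n$ is a sum over graphs without double edges. The weight of a graph is the integral, over a configuration space of the upper half-plane, of a product of angle forms, one for each edge.

\begin{pro}\label{pro:Q}
The formula $Q\mu=m_0+\sum_{n\geq1}U_n(\mu,\dots,\mu)/n!$ assigns to each classical family a quantum family with the same reduction. It commutes with pullback, and:
\begin{enumerate}
\item $Q(\sigma\otimes E)=\sigma\otimes QE$ for every linear family $\sigma$;
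\item an equivalence $E_0\to E'_0$ lifts to $E\to E'$ if and only if it lifts to $QE\to QE'$.
\end{enumerate}
\end{pro}
\pf Each term has form degree at most $2$, so the sum converges. If the arguments of $U_n$ have arities $k_i$, the result has arity $k$ with $k-1=\sum(k_i-1)-(n-1)$. So $U_n$ maps $\ft$ into $\fd$, with zero symbol when $n\geq2$. A change of frame adds to $\theta$ a form valued in linear vector fields, so $Q\mu$ is defined globally.

(i) Use a symplectic frame of $W$. The connection form of $\nabla$ is linear and contributes only through $U_1$. An edge leaving a vertex labelled $\varpi$ can end only at an argument of the cochain or at a vertex labelled $R-\Omega$. No edge leaving a vertex labelled by data of $E$ can end at $\varpi$ or at $R-\Omega$.

In form degree $0$, fix the two boundary points. The internal vertices fall into two sets with no edges between them, so the weights factor and we obtain the tensor product of the two star-products. In form degrees $1$ and $2$, a vertex $\varpi$ would force a double edge, so none occurs. A vertex $R-\Omega$ is then isolated. If there are other vertices, the integrand is pulled back from a space of smaller dimension and the weight is zero. This proves (i).

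(ii) We first show that $Q$ commutes, up to $\approx$, with transport by an $\hbar$-independent pair $(\psi_0,h_0)$. Such a pair is composed of a linear map, for which this is equivariance, and of gauge transformations $e^\lambda$. Here $\lambda$ is either $-h_0/\hbar$ or a fibrewise vector field vanishing to second order. Put $\mu_t=e^{t\lambda}\cdot\mu$. Since $U$ is an $L_\infty$ morphism, $Q\mu_t$ moves by the infinitesimal gauge transformation
$$\hat\lambda_t=\sum_{n\geq0}U_{n+1}(\lambda,\mu_t,\dots,\mu_t)/n!\ \in\fd^0,$$
which has the same symbol as $\lambda$. Integrating order by order in $\hbar$ gives an equivalence $Q\mu_0\to Q\mu_1$ with reduction $e^\lambda$.

It remains to show that $E\approx E'$ if and only if $QE\approx QE'$. Filter $\ft$ and $\fd$ by the power of $\hbar$ plus twice the form degree. Let $\ft_+$ and $\fd_+$ consist of the elements of positive filtration in $\hbar\ft$ and in the kernel of the symbol, respectively. Twist them by $\mu$ and $Q\mu$. Their Maurer--Cartan elements modulo gauge are the $\approx$-classes of classical and quantum families with reduction $E_0$. On the associated graded complexes the differentials are $0$ and $\delta_0$, and the twisted morphism is the HKR map. This is a quasi-isomorphism, since at order $\hbar^r$ the cochains that occur are those of arity at most $r$ and the coboundaries of arity $r+1$. A filtered $L_\infty$ quasi-isomorphism between complete, positively filtered differential graded Lie algebras is bijective on gauge classes \cite{DR}. \qed

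Kontsevich's global correspondence, in the form constructed in \cite{Do1} (see also \cite{CFT,BDW}), is characterized as follows. A star-product $\cA$ has {\em Kontsevich class} $\pi_\hbar$ when
\begin{equation}\label{eq:kon}
\cJ(\cA)\approx Q\cJ(\pi_\hbar).
\end{equation}

\section{Commutants and dual pairs}

Let $J:S\to M$ be a {\em symplectic realization}, that is, a Poisson submersion from a symplectic manifold $(S,\omega)$. If there is also an anti-Poisson submersion $J':S\to M'$ with $\ker dJ'=(\ker dJ)^\omega$, we speak of a {\em dual pair}.

Let $\cA$, $\cB$, $\cA'$ be deformations of $M$, $S$, $M'$, all of the same kind. A {\em lift} of $J$ is a homomorphism $\hat J=J^*+O(\hbar):\cA\to\cB$ whose coefficients are differential operators along $J$. We say that $(\cA,\cB,\cA')$ {\em form a dual pair} if there are lifts $\hat J:\cA\to\cB$ and $\hat J':\cA'\to\bar\cB$ with $\{\hat J\cA,\hat J'\cA'\}=0$.

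Put
$$A=J^*\cJ(\cA),\qquad B=\cJ(\cB),\qquad E=A\otimes\bar B .$$
By prolongation, lifts of $J$ correspond to fibrewise homomorphisms $\phi:A\to B$ which commute with the connections and reduce to $J^*$. Let $N=J^*T^*M$, with a metric connection. Let $\sigma_N=\sigma(N\oplus N^*,0)$, with coordinates $p_i$ (a frame of $N$) and $q^i$ (the dual frame). The curvature of $N$ is trace free, so in both the classical and the quantum case $R$ lies in the left ideal generated by the $p_i$.

Given $\phi$, let $I$ be the kernel of $a\otimes b\mapsto\phi(a)b$. It is the closed left ideal generated by the elements $a-\phi(a)$, and $E=\bar B\oplus I$. It is preserved by $D$, and $\{I,I\}\subset I$ because
\begin{equation}\label{eq:graph}
\{a-\phi(a),a'-\phi(a')\}=\{a,a'\}-\{\phi(a),\phi(a')\}_B.
\end{equation}
Let $\cN=\{u:\{u,I\}\subset I\}$. An element of $\bar B$ lies in $\cN$ exactly when it lies in $C=\{b:\{b,\phi(A)\}=0\}$. Hence $\cN/I\cong\bar C$, compatibly with products, brackets and connections.

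\begin{lem}\label{lem:graph}
Given a lift of $J$, there is an equivalence $(\psi,h):E\to\sigma_N\otimes Z$ for which $I=\sum Ep_i$ and $h$ takes values in $I$. The family $Z$ is flat and isomorphic to $\bar C$.
\end{lem}
\pf The linear parts of elements of $I_0$ form a copy of $N$. It is isotropic by (\ref{eq:graph}). It meets the kernel of the bracket at the origin only in zero, since $J$ is a submersion and $\omega$ is nondegenerate. So there are $p:N\to I$ and $q:N^*\to\fm$ satisfying the canonical relations modulo $\fm$.

The corrections in Lemma \ref{lem:split}(ii) can be made keeping $p$ in $I$. Indeed $\{p_i,p_j\}\in I$, so the $dq\wedge dq$ components of $\epsilon$ vanish at $p=0$. The same then holds for the $dq$ components of its radial primitive. These are the corrections to $p$, which therefore lift to $I$. The $p_i$ generate $I$, since they do so modulo $\hbar$.

Now $E/I=Z[[q]]$, on which $\{p_i,\cdot\}$ acts as $\pm\partial/\partial q^i$. Thus $\cN=Z\oplus I$. Since $\{h,p_i\}=Dp_i-\nabla p_i$ takes values in $I$, the form $h$ takes values in $\cN$, and there is a unique choice of $h$ with values in $I$. For this choice, $D_Z$ is the connection induced by $D$ on $\cN/I$. Finally, in
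\begin{equation}\label{eq:curv}
0=F_Z+R+(\nabla+D_Z)h+\tfrac12\{h,h\}
\end{equation}
all terms but $F_Z$ take values in $I$, so $F_Z=0$. \qed

Modulo $\hbar$, the lemma always applies, with $\phi=J^*$. We fix the resulting equivalence $e_0:E_0\to(\sigma_N)_0\otimes Z_0$. Here $Z_0$ consists of the jets of functions constant along the foliation $(\ker dJ)^\omega$; for a dual pair, $Z_0=J'^*\cJ(\cA')_0$. The equivalence in Lemma \ref{lem:graph} can be chosen to reduce to $e_0$.

\begin{defi}
A {\em commutant} of $\cA$ in $\cB$ is a family $Z=Z(\cA,\cB)$ with reduction $Z_0$ such that $e_0$ lifts to an equivalence $E\to\sigma_N\otimes Z$.
\end{defi}

By Lemma \ref{lem:split}(iii), a commutant exists for all $\cA$ and $\cB$, and it is unique up to $\approx$. By Lemma \ref{lem:fed}, it is characterized by an equivalence
\begin{equation}\label{eq:key}
J^*\cJ(\cA)\otimes\sigma(\overline{TS},-\Omega)\longrightarrow\sigma_N\otimes Z
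\end{equation}
with a prescribed reduction, which is the same in the classical and quantum cases.

\begin{pro}\label{pro:lift}
A lift $\cA\to\cB$ exists if and only if $Z(\cA,\cB)$ can be chosen flat. For a dual pair, $(\cA,\cB,\cA')$ form a dual pair if and only if $Z(\cA,\cB)\approx J'^*\cJ(\cA')$.
\end{pro}
\pf Necessity follows from Lemma \ref{lem:graph}. For the second statement, note that $\hat J'$ prolongs to a map $J'^*\cJ(\cA')\to\bar C$ which is the identity modulo $\hbar$, hence an isomorphism.

Conversely, let $Z$ be a flat commutant. Identify $E$ with $\sigma_N\otimes Z$ by $\psi$, and put $I=\sum Ep_i$. Suppose that $h=h'+\hbar^kg$ with $h'$ valued in $I$; this holds for $k=1$. By (\ref{eq:curv}), the image of $g$ in $\Omega^1(S,E_0/I_0)$ is $D$-closed. But $E_0/I_0$ is the jet bundle of $S$, whose de Rham complex is exact in positive degrees. So $g\equiv Df$ modulo $I$ and $\hbar$, and by (\ref{eq:inner}) an inner equivalence increases $k$. In the limit $h$ takes values in $I$, and so $D$ preserves $I$.

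We have $E=\bar B\oplus I$, since this is true modulo $\hbar$. Define $\phi$ by $a-\phi(a)\in I$. It is multiplicative because $I$ is a left ideal, it preserves brackets by (\ref{eq:graph}), and it commutes with the connections. It therefore gives a lift $\hat J$. As before, $Z\cong\cN/I\cong\bar C$. When $Z=J'^*\cJ(\cA')$, this isomorphism gives $\hat J'$. \qed

\begin{thm}\label{thm:dual}
Let $\cA$ be a star-product on $M$ with Kontsevich class $\pi_\hbar$. Let $\cB$ be a star-product on $S$ with $cl(\cB)=[\omega_\hbar]/\hbar$, where $\omega_\hbar=\omega+O(\hbar)$. For every symplectic realization,
$$Z(\cA,\cB)\approx QZ(\pi_\hbar,\omega_\hbar).$$
For a dual pair, let $\cA'$ have Kontsevich class $\pi'_\hbar$. Then $(\cA,\cB,\cA')$ form a dual pair if and only if $(\pi_\hbar,\omega_\hbar,\pi'_\hbar)$ do.
\end{thm}
\pf Take $\Omega=\omega_\hbar$ in both versions of (\ref{eq:key}). By Proposition \ref{pro:Q} and (\ref{eq:kon}), $Q$ turns the classical version into the quantum one. This is the first assertion. For the same reasons, $Z(\pi_\hbar,\omega_\hbar)\approx J'^*\cJ(\pi'_\hbar)$ if and only if $Z(\cA,\cB)\approx J'^*\cJ(\cA')$. Now use Proposition \ref{pro:lift}. \qed

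\begin{cor}
For every dual pair, the star-products with Kontsevich classes $\pi$ and $\pi'$ form a dual pair with the star-product of class $[\omega]/\hbar$. If $J$ and $J'$ are surjective with connected fibres, each of the two images is the centralizer of the other.
\end{cor}
\pf Only the last claim remains. If $b$ commutes with $\hat J\cA$, its leading term is constant on the fibres of $J'$, say $b_0=J'^*f$. Replace $b$ by $(b-\hat J'f)/\hbar$ and repeat. The other centralizer is found in the same way. \qed

We end the section by classifying the possible commutants in two cases. Call a submersion {\em $r$-acyclic} if it is surjective and its fibres are connected, with $H^i=0$ for $1\leq i\leq r$. We use Buchdahl's theorem \cite{Bu}: for such a map, the global fibrewise de Rham complex, with coefficients in a vector bundle on the base, is exact in degrees $1,\dots,r$.

\begin{lem}\label{lem:descent}
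Let $Y$ be a Poisson manifold, and let $\rho:S\to Y$ be either
\begin{itemize}
\item[(a)] a $2$-acyclic submersion, or
\item[(b)] the projection $P\times Y\to Y$, where $P$ is connected, has finite Betti numbers, and $H^1(P)=0$.
\end{itemize}
Then every quantum family whose reduction is the pulled back jet bundle of $Y$ is $\approx\rho^*\cJ(\cA')$ with its $2$-form replaced by $-\hbar G$, for some star-product $\cA'$ on $Y$. Here $G=0$ in case (a), and $G\in H^2(P)\otimes{\rm center}(\cA')$ in case (b). The pair $(\cA',G)$ is unique up to equivalence of star-products, and every pair occurs.
\end{lem}
\pf In case (a) put $\Lambda=\C$. In case (b) put $\Lambda=\C\oplus\Lambda^2\oplus\Omega^{\geq3}(P)$, where $\Lambda^2$ is a complement to the exact $2$-forms. This subalgebra is quasi-isomorphic to $\Omega^*(P)$, and we identify $H^2(P)$ with the closed forms in $\Lambda^2$.

Let $\fg=\Omega^*(S,C^*)$, with differential $D+\delta_0$. Let $\fh\subset\fg$ be the tensor product of $\Lambda$ with the normalized polydifferential operators on $Y$. Filter by form degree. The HKR theorem, followed by Buchdahl's theorem or the K\"unneth formula, gives $H^0(\fg/\fh)=H^1(\fg/\fh)=0$.

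For the given family, $G_0=-F/\hbar\bmod\hbar$ is a $D$-closed $2$-form. An equivalence $(1,\hbar\lambda)$ moves it to a unique element of $\fh$. If an equivalence $\approx$ fixes $G_0$, then $h/\hbar\bmod\hbar$ is closed, hence exact, and an inner equivalence removes it. What remains is a Maurer--Cartan problem in $\hbar\fg[[\hbar]]$, twisted by $G_0$. The twist raises form degree by $2$, so it does not affect the vanishing above.

If a Maurer--Cartan element does not lie in $\fh[[\hbar]]$, its first offending coefficient is a $1$-cocycle of $\fg/\fh$, and a gauge transformation removes it. Similarly, for a gauge transformation between two solutions in $\fh[[\hbar]]$, the first offending coefficient is a $0$-cocycle, and an inner equivalence removes it. So $\fg$ and $\fh$ give the same classes. Since $\Lambda^1=0$, the solutions in $\fh[[\hbar]]$ are the pairs $(\cA',G)$, and their gauge transformations are the equivalences of star-products. \qed

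\begin{cor}\label{cor:bij}
If $J'$ is $2$-acyclic, then any star-products $\cA$ and $\cB$ form a dual pair with some $\cA'$, unique up to equivalence. If $J$ is $2$-acyclic and $\cB$ is fixed, then $\cA\mapsto Z(\cA,\cB)$ is a bijection from equivalence classes of star-products on $M$ to $\approx$-classes of quantum families with reduction $Z_0$.
\end{cor}
\pf The first statement combines Lemma \ref{lem:descent}(a) with Proposition \ref{pro:lift}. The second combines it with Lemma \ref{lem:split}(iii), applied to both sides of (\ref{eq:key}). \qed

\section{Hochschild cohomology}

For a star-product $\cA$, let $\cC^k(\cA)$ be the space of normalized $k$-cochains which are series of polydifferential operators, are $O(\hbar^{k-1})$, and have Hochschild coboundary $O(\hbar^k)$. Let $H^*(\cA)$ be the cohomology of this complex. Inverting $\hbar$ gives the groups studied in \cite{WX}.

For a quantum family $E$, let $\cC(E)$ be $\fd$, graded by $j+k$, with differential $d+[\mu,\cdot]$. Denote its cohomology by $H^*(E)$. Since cochains are normalized, the scalar forms $\hbar^{-1}\Omega^*(S)[[\hbar]]$ are a subcomplex. So every element of $\hbar^{-1}H^*(S)[[\hbar]]$ defines a {\em scalar class} in $H^*(E)$. The symbol maps $\cC(\cA)$ to the Poisson complex of $M$, and $\cC(E)$ to $\ft/\hbar\ft$, which we call the Poisson complex of $E_0$.

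\begin{lem}\label{lem:symbol}
The symbol is a quasi-isomorphism from $\cC/\hbar\cC$ to the Poisson complex. Consequently, let $f$ be an $\hbar$-linear chain map between two such complexes, covering a map $f_0$ of Poisson complexes. If the cone of $f_0$ is exact in some degree, so is the cone of $f$.
\end{lem}
\pf The symbol is onto, so we show that its kernel is acyclic. After filtering by form degree, we may take the differential to be the Hochschild coboundary $\delta$. An element of the kernel begins with $\hbar^{k-1}\delta_0v$. Subtracting $\delta(\hbar^{k-1}v)$ leaves some $\hbar^kw$. If this is closed modulo $\hbar\cC$, then $\delta_0w=O(\hbar)$, which means that $\hbar^kw\in\hbar\cC$. The last statement follows by successive approximation, since the cone of $f$ is $\hbar$-adically complete and torsion free. \qed

Put $H^*_S(\cA)=H^*(J^*\cJ(\cA))$. Prolongation of cochains defines a map $J^*:H^*(\cA)\to H^*_S(\cA)$.

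\begin{pro}\label{pro:pull}
If $J$ is $r$-acyclic, then $J^*$ is bijective in degrees at most $r$ and injective in degree $r+1$. If $J$ has a section, then $J^*$ is injective in all degrees.
\end{pro}
\pf The complex $(\Omega^*(S,\fX^k),D)$ is a fine resolution of the inverse image of the sheaf of $k$-vector fields on $M$. So is the fibrewise de Rham complex with coefficients in $\wedge^kTM$. By Buchdahl's theorem, the cone of the map of Poisson complexes is exact in degrees at most $r$, and Lemma \ref{lem:symbol} applies. In particular $H^*(\cA)=H^*(\cJ(\cA))$. Pullback by a section is then a left inverse of $J^*$. \qed

\begin{pro}\label{pro:inv}
An equivalence of quantum families induces an isomorphism of their complexes. For a linear family $\sigma$, the map $\iota:\cC(Z)\to\cC(\sigma\otimes Z)$ given by
$$(\iota u)(w_1\otimes z_1,\dots,w_k\otimes z_k)=(w_1*\cdots*w_k)\otimes u(z_1,\dots,z_k)$$
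is a quasi-isomorphism. Both maps fix scalar forms.
\end{pro}
\pf The gauge transformations $\psi$ and $\exp(-h/\hbar)$ act on $\fd$ and intertwine the differentials. The map $\iota$ respects insertion of cochains, hence brackets. Its image commutes with the connection form of $\nabla$, which is a derivation of the Moyal product. It also commutes with $R-\Omega$, because cochains are normalized. So $\iota$ is a chain map.

Filter the Poisson complexes by form degree. On the graded pieces, $\iota$ tensors with the inclusion of the constants into the Poisson complex of a formal symplectic vector space. The latter is the formal de Rham complex, which the radial homotopy contracts to the constants. Now apply Lemma \ref{lem:symbol}. \qed

Applying this proposition to (\ref{eq:key}), we obtain the following.

\begin{thm}\label{thm:iso}
For any star-products $\cA$ and $\cB$, the composition
$$\Phi:\ H^*_S(\cA)\stackrel{\iota}{\longrightarrow}H^*\big(A\otimes\sigma(\overline{TS},-\Omega)\big)\longrightarrow H^*(\sigma_N\otimes Z)\stackrel{\iota^{-1}}{\longrightarrow}H^*(Z)$$
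is an isomorphism of $\C[[\hbar]]$-modules which fixes scalar classes. If $(\cA,\cB,\cA')$ form a dual pair, it gives $H^*_S(\cA)\cong H^*_S(\cA')$.
\end{thm}

\noindent{\bf Remark.} The map $\Phi$ is built from a choice of the equivalence (\ref{eq:key}). What follows holds for every choice, and we do not need independence of it.

\section{Derivative of a star-product}

Write $\vartheta=\hbar\diffh$. For a star-product $\cA$ with product $m$, the cocycle $\vartheta m=\hbar c$ lies in $\cC^2(\cA)$. Its class is the {\em derivative class} $\kappa(\cA)\in H^2(\cA)$. Let $X$ be a power series in $\hbar$ of differential operators. Then $\vartheta+X$ is a derivation of $m$ exactly when $\vartheta m=[m,X]$. Hence {\em $\cA$ has a quantum Liouville operator if and only if $\kappa(\cA)=0$.}

For a quantum family, $\vartheta\mu$ is independent of the frame, and differentiating (\ref{eq:mc}) shows that it is a cocycle. Let $\kappa(E)\in H^2(E)$ be its class. Clearly $\kappa(J^*\cJ(\cA))=J^*\kappa(\cA)$. We can now state the main theorem.

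\begin{thm}\label{thm:main}
Let $J:S\to M$ be any symplectic realization of a Poisson manifold. Let $\cA$ and $\cB$ be any star-products on $M$ and $S$, with commutant $Z$. Then
$$\Phi\big(J^*\kappa(\cA)\big)=\kappa(Z)+\hbar\diffh\,cl(\cB).$$
In particular, if $(\cA,\cB,\cA')$ form a dual pair, then
$$\Phi\big(J^*\kappa(\cA)\big)=J'^*\kappa(\cA')+\hbar\diffh\,cl(\cB).$$
\end{thm}

The proof follows $\kappa$ through the two kinds of map which make up $\Phi$.

\begin{lem}\label{lem:k1}
Equivalences preserve $\kappa$.
\end{lem}
\pf Let $\mu_2=g\cdot\mu_1$, where $g$ is $\psi$ or $\exp(-h/\hbar)$. Put $\xi=(\vartheta\psi)\psi^{-1}$ or $\xi=-\vartheta(h/\hbar)$ accordingly. Then $\xi\in\fd^0$, and differentiation gives $\vartheta\mu_2={\rm Ad}_g(\vartheta\mu_1)-d\xi-[\mu_2,\xi]$. \qed

\begin{lem}\label{lem:k2}
We have $\kappa(\sigma(W,\Omega)\otimes Z)=\iota\kappa(Z)+\vartheta[\Omega/\hbar]$.
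\end{lem}
\pf In a symplectic frame, $\mu=\iota\mu_Z+\Gamma-R/\hbar+\Omega/\hbar$, where $\Gamma$ is the connection form of $\nabla$. Let $e=\frac12x^a\partial_a\in\fd^0$. The operator $\vartheta+[e,\cdot]$ annihilates the Moyal product, the linear fields $\Gamma$, and $R/\hbar$. Therefore
$$\vartheta\mu+[e,\mu]=\iota(\vartheta\mu_Z)+\vartheta(\Omega/\hbar).$$
Since $de=0$, the term $[e,\mu]$ is a coboundary. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}.} By Lemma \ref{lem:k2}, the derivative classes of the two sides of (\ref{eq:key}) are $\iota J^*\kappa(\cA)-\vartheta\,cl(\cB)$ and $\iota\kappa(Z)$. They correspond to each other by Lemma \ref{lem:k1}. For a dual pair, take $Z=J'^*\cJ(\cA')$, as Proposition \ref{pro:lift} allows. \qed

\noindent{\bf Remark.} If $M$ is symplectic, take $S=M$, $\cB=\cA$, and $M'$ a point. Then $\cC(Z)=\hbar^{-1}\Omega^*(M)[[\hbar]]$, and $\Phi J^*$ inverts the inclusion of the de Rham complex into the double complex of jets. This is the isomorphism of \cite{WX}, up to signs and their rescaling of the coboundary. The theorem becomes $\Phi[c]=\diffh cl(\cA)$, which is their Theorem 4.1 in our normalization.

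Every star-product on every Poisson manifold is also covered by the second formula. Indeed, a neighborhood of the units in a local symplectic groupoid \cite{CDW} gives a dual pair in which $J$ has a section, and it can be shrunk so that $J'$ has contractible fibres. Corollary \ref{cor:bij} supplies $\cA'$, and $J^*$ is injective.

\begin{cor}
Let $(\cA,\cB,\cA')$ be star-products forming a dual pair.
\begin{enumerate}
\item If $J$ is $1$-acyclic or has a section, then $\cA$ has a quantum Liouville operator if and only if $J'^*\kappa(\cA')+\hbar\diffh cl(\cB)=0$ in $H^2_S(\cA')$.
\item Each fibre $P$ of $J'$ gives a linear map $\Phi_P:H^*(\cA)\to\hbar^{-1}H^*(P)[[\hbar]]$ with
$$\Phi_P\,\kappa(\cA)=\hbar\diffh\,cl(\cB)|_P.$$
Hence, if $c$ is a coboundary after $\hbar$ is inverted, then $cl(\cB)|_P$ is constant for every $P$.
\end{enumerate}
\end{cor}
\pf Part (i) follows from Proposition \ref{pro:pull}. For (ii), take the component of arity zero of an element of $\cC(J'^*\cJ(\cA'))$, restrict it to $P$, and evaluate at $y=0$. This is a chain map, since the family is flat and trivial along $P$. It restricts scalar forms to $P$, and it annihilates the derivative cocycle of $\cA'$. Compose it with $\Phi J^*$. \qed

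When $J'$ is a product projection, we can attach a characteristic class to $\cA$ itself. Let $S=P\times M'$, where $P$ is connected with finite Betti numbers and $H^1(P)=0$, and suppose that $H^2(M')=0$. Then $H^2(S)=H^2(P)$. Take $\cB$ of class $[\omega]/\hbar$. For any star-product $\cA$ on $M$, Lemma \ref{lem:descent} describes $Z(\cA,\cB)$ by a pair $(\cA',G)$. We put
$$cl(\cA)=[\omega]/\hbar+G\ \in\ [\omega]/\hbar+H^2(P)\otimes{\rm center}(\cA').$$
If $M'$ is a point and $S=M$, this is the usual class. To see this, note that by (\ref{eq:key}) the sum $cl(\cB)+G$ does not depend on $\cB$, and that $G=0$ for $\cB=\cA$.

\begin{thm}\label{thm:central}
In this situation:
\begin{enumerate}
\item If $J$ is $1$-acyclic, then $\cA$ has a quantum Liouville operator if and only if $\cA'$ has one, $X'$, such that
$$\Big(\hbar\diffh+X'\Big)\,cl(\cA)=0.$$
\item If $J$ is $2$-acyclic, then $\cA\mapsto(\cA',cl(\cA))$ is a bijection from equivalence classes of star-products on $M$ to equivalence classes of such pairs.
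\end{enumerate}
\end{thm}
\pf Let $m'$ be the product of $\cA'$, and let $\Lambda$ be as in Lemma \ref{lem:descent}. The completed tensor product $\Lambda\otimes\cC(\cA')$, with differential $d+[m'+G,\cdot]$, is a subcomplex of $\cC(Z)$. The proof of Lemma \ref{lem:symbol} applies to it, so the inclusion is a quasi-isomorphism by the K\"unneth formula. By Theorem \ref{thm:main},
\begin{equation}\label{eq:central}
\Phi\big(J^*\kappa(\cA)\big)=[\vartheta m'+\vartheta\,cl(\cA)].
\end{equation}
Since $\Lambda^1=0$, the coboundaries of degree $2$ in this subcomplex are the elements $[m',X']-X'(cl(\cA))$ with $X'\in\cC^1(\cA')$. Together with Proposition \ref{pro:pull}, this proves (i). Part (ii) is Corollary \ref{cor:bij} combined with Lemma \ref{lem:descent}(b). \qed

\section{Some examples}

Let $(L,\omega_L)$ be the interior of a compact connected symplectic manifold, possibly with boundary, and assume that $H^1(L)=0$.

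Our first example has nonconstant rank. Let $P\to L$ be a principal bundle for a compact, connected, simply connected group $K$, and let $U\subset{\mathfrak k}^*$ be a small invariant ball. Minimal coupling makes $S=P\times U$ a free Hamiltonian $K$-space. The quotient $M=S/K$ is the linear model of a Poisson manifold near the leaf $L$, and $M\leftarrow S\to U$ is a dual pair. Since $H^1(K)=H^2(K)=0$, the map $J$ is $2$-acyclic, and $H^i(P)=H^i(L)$ for $i\leq2$.

The Poisson cohomology of $U$ vanishes in degrees $1$ and $2$ \cite{GW}. So every star-product on $U$ is equivalent to Gutt's \cite{Gu}, and by Lemma \ref{lem:symbol} its $\hbar$-linear derivations have the form $\{f,\cdot\}$. These act trivially on the center, which is $C^\infty(U)^K[[\hbar]]$. The Euler field $X'$ of $U$ is a quantum Liouville operator. By Theorem \ref{thm:central}, the star-products on $M$ are classified by
$$cl(\cA)=[\omega_L]/\hbar+\sum_{k\geq0}\hbar^kf_k,\qquad f_k\in H^2(L)\otimes C^\infty(U)^K.$$
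A quantum Liouville operator exists exactly when $[\omega_L]=0$ and $(k+X')f_k=0$ for all $k$. As the $f_k$ are smooth at the origin, this says that $cl(\cA)$ is a constant in $H^2(L)$. So the criterion of Weinstein and Xu holds unchanged on these Poisson manifolds.

It fails on $M=L\times\R$, where the coordinate $t$ on $\R$ is a Casimir function. Take $S=L\times T^*\R$ and $M'=\R$. Every star-product on $\R$ is equivalent to the pointwise product. So the star-products on $M$ are classified by
$$cl(\cA)\in[\omega_L]/\hbar+H^2(L)\otimes C^\infty(\R)[[\hbar]],$$
up to substitutions $t\mapsto t+O(\hbar)$. The operators $X'$ are now formal vector fields on $\R$. If $\omega_L$ is exact and $0\neq\beta\in H^2(L)$, the class $\hbar^kt\beta$ is annihilated by $\vartheta-kt\partial_t$. Thus a quantum Liouville operator can exist when the class has a term of any order in $\hbar$.

Finally, suppose that $[\omega_L]\neq0$, and take $cl(\cA)=(\hbar^{-1}+\hbar^{r-1}t)[\omega_L]$ with $r\geq1$. By (\ref{eq:central}), $\hbar^s\kappa(\cA)=0$ if and only if
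$$\hbar^s\big(-\hbar^{-1}+(r-1)\hbar^{r-1}t\big)+\hbar^{r-1}X'(t)=0$$
has a solution $X'$ without poles, that is, if and only if $s\geq r$. So the derivative class can be torsion of any order. These star-products have no quantum Liouville operator, although $c$ is a coboundary once $\hbar$ is inverted. This cannot happen on a symplectic manifold, and it is the reason for stating Theorem \ref{thm:main} over $\C[[\hbar]]$.

\end{document}
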